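\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\inv}{^{-1}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title{Undecidable positivity problems for links and braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural framing of a knot is determined by the positive cone of its
group, which consists of the loops that bound singular disks pierced by the
knot in the positive direction only. We show that it is undecidable whether
a loop has a power in this cone. More precisely, for a certain fixed knot
$K$ no algorithm decides, given a second knot $J$, whether some multiple of
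$J$ bounds a singular disk meeting $K$ only positively. By the same method,
no algorithm decides whether a braid on $n\geq 8$ strands has a
quasipositive power, or whether a planar open book has a Stein fillable
cyclic branched cover. For multiples of a hyperbolic knot itself we prove a
rigidity theorem.
\end{abstract}

Let $K$ be an oriented knot in $S^3$. The interior of an oriented singular
disk in general position is pierced by $K$ at finitely many points, each of
which has a sign. Greene and Wiest \cite{GW} call these points
\emph{holes}. For disks bounded by $K$ itself they let $n_K(k)$ be the least
number of holes when the signs add up to $k$, and they define the
\emph{natural framing}
\[
\nu(K)=\lim_{k\to\infty}\tfrac12\bigl(n_K(-k)-n_K(k)\bigr).
\]
This is the least possible number of positive holes minus the least possible
number of negative holes. They calculate it for torus knots by studying the
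\emph{positive cone} $P$, the set of products of conjugates of the meridian
$\mu$, and they ask whether it can be calculated by an algorithm in general.

The difficulty is that $k$ is unbounded. To know that $K$ bounds no disk
whose holes are all positive, one has to show that the whole sequence
$\lambda\mu^k$ avoids $P$, where $\lambda$ is the longitude. We prove that,
for the sequence of powers of a given element, this cannot be done by any
algorithm. The argument applies equally to the positive cones of braid groups
and planar mapping class groups; note that the cone of the trefoil is the
monoid of quasipositive 3--braids. We obtain three undecidable problems.
\begin{itemize}
\item[(A)] Given a link $J\cup K$, does some multiple of $J$ bound a singular
disk which meets $K$ only positively? Here $K$ can be a fixed knot and $J$ an
unknot.
\item[(B)] Given a braid on $n$ strands, is some power of it quasipositive?
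Here $n$ can be any fixed number $\geq 8$.
\item[(C)] Given a planar open book, is some cyclic cover branched along the
binding Stein fillable? Here the page can be any fixed planar surface with at
least six boundary components.
\end{itemize}
We do not settle the question of Greene and Wiest for the particular sequence
$\lambda\mu^k$. It remains open whether $\nu$ is computable.

Lower bounds for $n_K$ were found by Ito \cite{Ito}, and disks with holes of
one sign were used to produce generalized torsion in \cite{IMT}. Orevkov
\cite{Or} decided quasipositivity for 3--braids; see \cite{KR} for the
corresponding problems with more strands and for links, and \cite{IK} for
roots of quasipositive braids. The closest undecidability results that we
know are those of Lohrey and Steinberg \cite{LS} for the group of a chain of
four circles, and of Gray and Nyberg-Brodda \cite{GN} for braid groups. They
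concern membership in finitely generated submonoids which are built to encode
a machine. In (A), (B) and (C) the monoid is the canonical one, the machine
has to be encoded in a single conjugacy class, and the property to be decided
is an invariant of the link, closed braid or open book.

In section 1 we state a general reduction theorem and construct the element
which encodes the machine. In section 2 we prove the theorem, by showing that
any positive factorization of a power of this element can be cut into simpler
ones. Section 3 treats (A), and section 4 treats (B) and (C). In section 5 we
return to the natural framing, and show that for a hyperbolic knot any
non-trivial positive factorization of $\mu^k$ forces $\nu(K)=0$.

\section{Definitions and general results}

Let $G$ be a finitely generated group, $\C\subset G$ a finite union of
conjugacy classes, and $e\colon G\to\Z$ a homomorphism which is positive on
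$\C$. The \emph{positive cone} $P$ is the set of products of elements of
$\C$, including the empty product. An element $x\in P$ is a product of at
most $e(x)$ elements of $\C$; in particular $e(x)>0$ unless $x=1$. We write
$x\geq y$ if $xy\inv\in P$. This is a partial order which is invariant under
left and right multiplication.

For a knot group we take $\C$ to be the class of $\mu$, and $e$ to be the
linking number. The following is the argument of \cite[Lemma 4.1]{GW}.

\begin{lemma}\label{disks}
A loop in $S^3\setminus K$ bounds a singular disk with only positive holes
if and only if it represents an element of $P$.
\end{lemma}
\begin{proof}
Remove small neighbourhoods of the holes and join them to the basepoint by
disjoint arcs. This writes the loop as a product of conjugates of $\mu$.
Conversely, such a product defines a map of a disk with holes, and we fill
the holes with meridian disks.
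\end{proof}

Given elements $h_1,\dots,h_r$ of a group $H$, let $L(h_1,\dots,h_r)$ be the
least $N\geq1$ such that some product $h_{i_1}\cdots h_{i_N}$ is trivial, or
$\infty$ if there is none. The \emph{identity problem} for $H$ is to decide
whether this number is finite.

An action on a metric space is \emph{acylindrical} if for each $\epsilon$
there are $R$ and $R'$ such that at most $R'$ elements move both of two given
points at distance $\geq R$ by at most $\epsilon$. An action on a hyperbolic
space is \emph{non-elementary} if there are two independent loxodromic
elements. Our main tool is the following.

\begin{theorem}\label{main}
Let $Z$ be a central subgroup of $G$, and let $H\leq\Lambda\leq G$ be
subgroups, with $H$ finitely generated and not contained in $Z$. Suppose that
\begin{itemize}
\item[\rm(i)] $G/Z$ has no non-trivial finite normal subgroup, and has a
cobounded, acylindrical, non-elementary action on a hyperbolic graph in which
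$H$ fixes a vertex;
\item[\rm(ii)] $\Lambda$ contains a normal subgroup of $G$ which is not
contained in $Z$;
\item[\rm(iii)] $e(H)=0$, and $H$ lies in the subgroup generated by
$P\cap\Lambda$;
\item[\rm(iv)] if $\zeta\in Z$ and both $\Lambda\zeta$ and $\Lambda\zeta\inv$
meet $P$, then $\zeta=1$.
\end{itemize}
Then there is an algorithm which, given $h_1,\dots,h_r\in H$, produces an
element $t\in G$ such that
\[
\inf\{N\geq1\mid t^N\in P\}=L(h_1,\dots,h_r).
\]
\end{theorem}

For knot groups we shall have $Z=1$ and $\Lambda=G$, and then (ii), (iv) and
the second half of (iii) are automatic.

\begin{cor}\label{cor}
If in addition the identity problem for $H$ is undecidable, then no algorithm
decides whether an element of $G$ has a power $t^N\in P$ with $N\geq1$. If
also $H$ has solvable word problem, then the least such $N$, when it exists,
is not bounded by any computable function of the word length of $t$.
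\end{cor}
\begin{proof}
The first statement is immediate. A computable bound would reduce the
identity problem to finitely many instances of the word problem.
\end{proof}

We now construct $t$. By (iii), for each $h$ in a finite symmetric generating
set of $H$ there is a $p\in P\cap\Lambda$ with $h\geq p\inv$. Let $q_0$ be
the product of these elements $p$. Since $H\neq1$ we have $e(q_0)>0$. The
element $q_0$ is fixed once and for all.

Suppose that $h_1,\dots,h_r$ are given as words of length at most $m$, where
$m\geq1$. Put $q=q_0^m$ and
\[
a_0=q\inv,\qquad a_i=qh_i\quad(1\leq i\leq r),\qquad
b_0=b_r=q^r,\qquad b_j=q\inv\quad(0<j<r).
\]
Then $a_i\geq1$ and $a_0a_i=h_i$ for $i\geq1$. For an element $s\in\Lambda$,
to be chosen in section 2, we define
\[
t=a_0\,(sb_0s\inv)\,a_1\,(sb_1s\inv)\,\cdots\,a_r\,(sb_rs\inv).
\]

\begin{lemma}\label{easy}
We have $t\geq h_i$ for $1\leq i\leq r$. Hence if $h_{i_1}\cdots h_{i_N}=1$
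then $t^N\in P$.
\end{lemma}
\begin{proof}
Deleting the positive elements $a_j$ with $j\neq0,i$ gives
\[
t\geq a_0\,(sq^{r-i+1}s\inv)\,a_i\,(sq^is\inv)\geq a_0a_i=h_i.\qedhere
\]
\end{proof}

So a disk bounded by $t^N$ can select any one of the $h_i$ from each copy of
$t$. The model for this is Milnor's plane curve which bounds two different
immersed disks, as described by Blank's words \cite{Po}. We have to prove
that, for a suitable $s$, such selections account for all positive powers of
$t$.

Regard $a_i$, $b_j$ and $s^{\pm1}$ as formal letters, and put $a_{r+1}=a_0$.
We call a non-empty cyclic word \emph{admissible} if
\begin{itemize}
\item each $s$ lies in a subword $a_i\,s\,b_i$, and each $s\inv$ lies in a
subword $b_j\,s\inv a_{j+1}$;
\item each pair of adjacent letters other than $s^{\pm1}$ is either
$a_ia_j$ with $i=0$ or $j=0$, or $b_jb_i$ with $j\neq r$ and $i\neq0$.
\end{itemize}
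In a cyclic word of length one the letter counts as adjacent to itself. The
word $t^N$ is admissible.

\begin{lemma}\label{adm}
Let $W$ be an admissible word.
\begin{itemize}
\item[\rm(a)] If $W=sUs\inv V$ as a cyclic word, then $U$ or $V$ is
admissible.
\item[\rm(b)] If $W$ contains no $s^{\pm1}$ and represents an element of $P$,
then it is a cyclic product of subwords $a_0a_i$ with $i\geq1$, and it
represents $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $U$ begin with $b_i$ and end with $b_j$. Then $V$ begins with
$a_{j+1}$ and ends with $a_i$. If $j\neq r$ and $i\neq0$, the new adjacent
pair $b_jb_i$ in the cyclic word $U$ is allowed. Otherwise the new pair
$a_ia_{j+1}$ in $V$ is allowed.

(b) The word consists entirely of $a$'s or entirely of $b$'s. In the second
case it contains neither $b_0$ nor $b_r$, so $e(W)<0$, which is impossible.
In the first case each $a_i$ with $i\geq1$ is preceded by $a_0$. Since
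$e(a_0a_i)=0$ and $e(a_0)<0$, there are no further letters $a_0$. So
$e(W)=0$, and $W$ represents $1$.
\end{proof}

\section{Cutting a positive factorization}

In this section we choose $s$ so that every positive factorization of an
admissible word can be cut along an arc joining a letter $s$ to a letter
$s\inv$. The arc will be a track on a planar surface, in the manner of
Dunwoody. As the group need not act on a tree, we make the tracks from the
separating cosets of Hull and Osin \cite{HO}.

Write $\bar G=G/Z$. We use the same symbol for an element of $G$ and for its
image in $\bar G$. Let $S\subset\bar G$ be the set of elements which move the
vertex fixed by $H$ by at most some large distance. We take this distance so
large that $S$ generates $\bar G$, that its Cayley graph is equivariantly
quasi-isometric to the graph in (i), and that $S$ contains $q_0$ and a
representative of each class in $\C$. Note that $S$ contains the image of
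$H$.

We quote two results. First, a subgroup of $\bar G$ which acts
non-elementarily and normalizes no non-trivial finite subgroup contains a
loxodromic element $g$ such that $\langle g\rangle$ is hyperbolically
embedded in $(\bar G,S)$ \cite[Corollary 5.7]{Hull}. This applies to the
image of the normal subgroup in (ii). Indeed, this image is infinite, so it
acts non-elementarily \cite[Section 7]{Osin}; and the largest finite subgroup
which it normalizes \cite[Lemma 5.5]{Hull} is normal in $\bar G$, hence
trivial. We fix such an element $g\in\Lambda$.

Let $d$ be the metric of the Cayley graph of $\bar G$ with respect to the
disjoint union $S\sqcup(\langle g\rangle\setminus\{1\})$. By a \emph{coset}
we mean a left coset of $\langle g\rangle$. An \emph{$A$--edge} is an edge
which joins two points of the coset $A$ and is labelled by the second part of
the alphabet. The second result is the bound on isolated components of
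geodesic polygons (\cite[Section 4]{DGO}, \cite[Lemma 2.4]{HO}). It gives a
positive integer $T$ with the following property.
\begin{itemize}
\item[$(*)$] If a closed path consists of an $A$--edge labelled $g^j$, where
$|j|>T$, followed by at most four geodesics, then one of these geodesics
contains an $A$--edge.
\end{itemize}

Let $\pi_A(x)$ be the set of points of $A$ nearest to $x$. A geodesic from
$x$ to such a point contains no $A$--edge. So by $(*)$ any two points of
$\pi_A(x)$ differ by some $g^j$ with $|j|\leq T$. Order $A$ by the rule
$y<yg$, and let $p_A(x)$ be the least point of $\pi_A(x)$. The \emph{width}
$w_A(x,y)$ is the integer defined by
\[
p_A(y)=p_A(x)\,g^{w_A(x,y)}.
\]
We say that $A$ is \emph{wide} for $(x,y)$ if $|w_A(x,y)|>T$. All these
notions are equivariant under left multiplication. We shall use two facts.
\begin{itemize}
\item[(1)] If a geodesic from $x$ to $y$ contains an $A$--edge, then this edge
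runs from $\pi_A(x)$ to $\pi_A(y)$, and $d(x,y)=d(x,A)+1+d(A,y)$.
\item[(2)] If $A$ is wide for $(x,y)$, then every path from $x$ to $y$ made of
at most two geodesics contains an $A$--edge.
\end{itemize}
The first holds because $A$ has diameter $1$. For the second, apply $(*)$ to
the edge from $p_A(x)$ to $p_A(y)$. It follows that there are finitely many
wide cosets for $(x,y)$, and none if $x\inv y\in S$. We list them in order of
distance from $x$; the list for $(y,x)$ is the reverse. The next lemma is a
version of \cite[Lemma 3.9]{HO}.

\begin{lemma}\label{tripod}
Let $x,y,z\in\bar G$. In the list of wide cosets for $(x,y)$, those with
$p_A(z)=p_A(y)$ form an initial segment, those with $p_A(z)=p_A(x)$ form a
final segment, and at most two belong to neither.
\end{lemma}
\begin{proof}
Call a coset $B$ \emph{unavoidable} for $(x,z)$ if every geodesic from $x$ to
$z$ contains a $B$--edge. Suppose that $A$ precedes $B$ in the list and that
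$B$ is unavoidable for $(x,z)$. We claim that $\pi_A(z)$ is the set of points
of $A$ nearest to $B$.

A geodesic from $x$ to $y$ contains an $A$--edge and later a $B$--edge, so by
(1) we have $d(x,B)=d(x,A)+1+d(A,B)$. Using (1) again,
\[
d(x,z)=d(x,A)+1+d(A,B)+1+d(B,z).
\]
Therefore both of the inequalities
\[
d(x,z)\leq d(x,A)+1+d(A,z),\qquad d(A,z)\leq d(A,B)+1+d(B,z)
\]
are equalities. By the second, a point of $A$ nearest to $B$ lies in
$\pi_A(z)$. By the first, any $v\in\pi_A(z)$ lies on a geodesic from $x$ to
$z$ at time $d(x,A)+1$. This geodesic meets $B$ at time $d(x,B)$, so
$d(v,B)=d(A,B)$. The claim follows. It applies also with $y$ in place of $z$,
so $p_A(z)=p_A(y)$.

If $p_B(z)=p_B(y)$, then $B$ is wide, and hence unavoidable, for $(x,z)$. So
these cosets form an initial segment, and symmetrically we get the final
segment. By (2), every coset in the list is unavoidable for $(x,z)$ or for
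$(z,y)$. If three cosets belonged to neither segment, the claim applied to
the middle one would give a contradiction.
\end{proof}

Fix $h_*\in H\setminus Z$. Its image lies in $S$, and is not a power of the
loxodromic element $g$. Put $M=2T+1$, and for $\ell\geq1$ define
\[
s=g^{M}\,h_*\,g^{2M}\,h_*\cdots h_*\,g^{\ell M}\in\Lambda.
\]

\begin{lemma}\label{marks}
There are exactly $\ell$ wide cosets for $(1,s)$. Their widths are positive
and pairwise distinct.
\end{lemma}
\begin{proof}
The word $s$ spells a path of length $2\ell-1$. Let its edge labelled
$g^{jM}$ run from $x_j$ to $y_j$, in the coset $A_j$. Then $A_j\neq A_{j+1}$.
We show by induction that $d(1,A_j)=2j-2$, so that $x_j\in\pi_{A_j}(1)$.

This is clear for $j=1$. Assume it for $j$, and let $y\in A_{j+1}$. Consider
the closed path which follows single edges from $x_j$ to $y_j$ to $x_{j+1}$
to $y$, and then geodesics from $y$ to $1$ to $x_j$. By $(*)$ the geodesic
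from $y$ to $1$ contains an $A_j$--edge, so $d(1,y)\geq d(1,A_j)+2=2j$.
Equality holds for $y=x_{j+1}$, which completes the induction.

Symmetrically, $y_j\in\pi_{A_j}(s)$. Hence $|w_{A_j}(1,s)-jM|\leq T$, so
these widths are distinct and exceed $T$. Applying (1) and (2) to $A_\ell$
gives $d(1,s)=2\ell-1$. So our path is a geodesic, and by (2) no other coset
is wide.
\end{proof}

\begin{prop}\label{cut}
Let $W$ be a cyclic word of length $|W|\geq3$, in which $u$ letters are
$s^{\pm1}$ and the others are elements of $G$ with image in $S$. Suppose that
$W$ represents a product of $k$ elements of $\C$, and that
\[
u\ell>6\,(|W|+3k).
\]
Then we can write $W=sUs\inv V$ as a cyclic word, in such a way that
$U\zeta\in P$ and $V\zeta\inv\in P$ for some $\zeta\in Z$.
\end{prop}
\begin{proof}
Write $W=\prod_{j=1}^k\gamma_jc_j\gamma_j\inv$, where each $c_j\in\C$ has
image in $S$. This relation gives a polygon with $|W|+3k$ sides, each
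$\gamma_j^{\pm1}$ being a single side, and with vertices labelled by elements
of $G$. Triangulate it by diagonals. Gluing the two sides labelled
$\gamma_j^{\pm1}$, for each $j$, gives a triangulated disk $\Sigma$ with $k$
holes. Its outer boundary reads $W$, and its holes read $c_1,\dots,c_k$.

On an edge with endpoints labelled $x$ and $y$ we mark one point for each
wide coset of $(x,y)$, in order. By equivariance the marks on glued sides
agree. Consider a triangle $xyz$. If $A$ is wide for $(x,y)$ and
$p_A(z)=p_A(y)$, then $A$ is also wide for $(x,z)$, and we join its two marks
by an arc around the corner $x$. We do this at every corner. By Lemma
\ref{tripod} the arcs can be drawn disjointly, and at most six marks of each
triangle are left without an arc in that triangle.

The arcs fit together to form an embedded 1--manifold in $\Sigma$. There are
$u\ell$ marks on $\partial\Sigma$, all on the edges labelled $s^{\pm1}$.
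Since there are fewer than $|W|+3k$ triangles, some component $\alpha$ has
both ends on these edges.

Lift $\alpha$ to the universal cover of $\Sigma$, whose vertices are again
labelled by elements of $G$. All the marks on the lift belong to one coset
$A$. By construction, $p_A$ takes a single value on the left endpoints of the
edges which the lift meets, and a single value on the right endpoints. Let
the first and last of these edges have endpoints $x,xs$ and $x',x's$. By
Lemma \ref{marks} the widths $w_A(x,xs)$ and $w_A(x',x's)$ are both positive,
so $x$ and $x'$ lie on the same side of the lift. The two widths are then
equal. By Lemma \ref{marks} again, $x\inv A$ and $x'^{-1}A$ are the same
coset $A_j$, and so in $\bar G$ we have
\[
x\,p_{A_j}(1)=p_A(x)=p_A(x')=x'\,p_{A_j}(1).
\]
Thus $x\inv x'\in Z$.

As $x$ and $x'$ are on the same side, the outer boundary runs through one of
the two edges as $s$ and through the other as $s\inv$. So $W=sUs\inv V$.
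Slide the ends of $\alpha$ to the vertices $x$ and $x'$, and cut $\Sigma$
along it. We get two disks with holes, whose outer boundaries represent
$sUs\inv\zeta$ and $V\zeta\inv$, where $\zeta=(x\inv x')^{\pm1}$. Each of
these elements is a product of conjugates of some of the $c_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell=100\,rm\,e(q_0)$. The data $q_0$, $g$, $h_*$ and $T$ do not depend
on $h_1,\dots,h_r$, so $s$ and $t$ can be computed. By Lemma \ref{easy} it
remains to show that $t^N\in P$ implies $L(h_1,\dots,h_r)\leq N$.

Let $W$ be any admissible word which represents an element of $P$ and
contains $u>0$ letters $s^{\pm1}$. We check that Proposition \ref{cut}
applies. The letters $s^{\pm1}$ alternate in sign, so they contribute nothing
to $e(W)$. They divide $W$ into $u$ runs of $a$'s or of $b$'s. Call a letter
\emph{large} if it is $b_0$ or $b_r$, or if it is an $a_i$ with $i\geq1$ at
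the beginning of a run. Each run has at most two large letters, and $e$ is at
most $r\,e(q)$ on each of them. Every other $a_i$ with $i\geq1$ is preceded
by $a_0$, and we replace this pair by $h_i$. The remaining letters all
represent $q\inv$; say there are $v$ of them. If $W$ is a product of $k$
elements of $\C$, then
\[
0\leq k\leq e(W)\leq(2ru-v)\,e(q).
\]
Hence $v\leq2ru$ and $k\leq2rmu\,e(q_0)$.

Now expand the large letters and the letters $q\inv$ in terms of $q_0$ and
the $h_i$, and multiply adjacent elements of $H$ together. The new word $W'$
has $u$ letters $s^{\pm1}$ and at most $4rmu$ letters $q_0^{\pm1}$, with at
most one element of $H$ after each of them. So $|W'|\leq10rmu$, and
\[
6\,(|W'|+3k)\leq96\,rmu\,e(q_0)<u\ell.
\]
Also $|W'|\geq3$, since no run represents a word of length zero. Proposition
\ref{cut} gives $W=sUs\inv V$ with $U\zeta$ and $V\zeta\inv$ in $P$. Both $U$
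and $V$ lie in $\Lambda$, so $\zeta=1$ by (iv). By Lemma \ref{adm}(a), one of
$U$ and $V$ is an admissible word in $P$, and it has fewer letters
$s^{\pm1}$.

Starting from $t^N$ and repeating this step, we reach an admissible word in
$P$ with no letters $s^{\pm1}$ and at most $N$ letters $a_0$. By Lemma
\ref{adm}(b) it is a non-empty trivial product of at most $N$ of the $h_i$.
\end{proof}

\section{A knot with undecidable positive powers}

We need a knot whose commutator subgroup has a subgroup with undecidable
identity problem. We start from the group of a chain of four circles,
\[
E=\langle a,b,c,d\mid ab=ba,\ bc=cb,\ cd=dc\rangle.
\]
The way in which we simulate a counter in $E$ comes from \cite{AH,LS}. Those
papers treat membership problems, so we give the argument for the identity
problem. As in \cite{BP}, we use extra letters to record states, and more
than one copy of the machine to keep different runs apart.

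\begin{lemma}\label{identity}
The identity problem for $E*\Z$ is undecidable.
\end{lemma}
\begin{proof}
By a \emph{program} we mean a finite directed graph, with an initial and a
final vertex, whose edges carry instructions
$\alpha x+\beta\mapsto\gamma x+\delta$. Here $\alpha,\gamma\geq1$ and
$\beta,\delta\geq0$ are integers, and the instruction applies to the numbers
$\alpha x+\beta$ with $x\geq0$ an integer. A two-counter machine is simulated
by a program which stores its counters as $2^i3^j$. So it is undecidable
whether a program has a \emph{run} taking the number $1$ at the initial
vertex to the number $1$ at the final vertex \cite[Chapter 14]{Minsky}.

From a program we make a graph $\Theta$ labelled by elements of $E$. Replace
each instruction by a path of three edges labelled $b^{-\beta}$, $d\inv$ and
$b^\delta a\inv$. Attach loops labelled $b^{-\alpha}c$ and $c\inv b^\gamma$
at the first and second interior vertices of this path. Add an entrance
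vertex, with a loop labelled $ad$ and an edge labelled $b$ to the initial
vertex. Add an exit vertex, with an edge labelled $b\inv$ from the final
vertex. Every non-empty closed directed path in $\Theta$ has non-trivial
label: either it is a power of one loop, or it involves $d\inv$ but not $d$.

Let $R\subset E$ be the set of labels of directed paths from the entrance to
the exit. They have the form $(ad)^j\,b\,V_1\cdots V_{j'}\,b\inv$, where the
factors
\[
V=b^{-\beta}(b^{-\alpha}c)^x\,d\inv\,(c\inv b^\gamma)^{x'}b^\delta a\inv
\]
correspond to consecutive instructions. Suppose that such a label is trivial.
Exponent sums give $j=j'$. The group $E$ is an HNN extension of
$\langle b,c\rangle\cong\Z^2$, with stable letters $a$ and $d$ centralizing
$\langle b\rangle$ and $\langle c\rangle$. By Britton's lemma the stable
letters must cancel from the middle outwards. Now
\[
ad\,b^nV=a\,\bigl(d\,b^{\,n-\alpha x-\beta}c^x\,d\inv\bigr)\,
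c^{-x'}b^{\gamma x'+\delta}\,a\inv.
\]
The letters $d^{\pm1}$ cancel if and only if $n=\alpha x+\beta$. In that case
the letters $a^{\pm1}$ cancel if and only if $x'=x$, and the result is
$b^{\gamma x+\delta}$. It follows by induction that the path describes a run.
Conversely every run gives a trivial label. So $1\in R$ if and only if there
is a run.

Take two copies of $\Theta$, labelled in the two factors of $E*E$, and join
the exit of each to the entrance of the other by an edge labelled $1$. A
closed directed path either stays in one copy, or has label conjugate to an
alternating product of elements of the two copies of $R$. So some non-empty
closed directed path has trivial label if and only if $1\in R$.

Finally let $F$ be the free group on the vertices of this graph. To an edge
from $v$ to $v'$ with label $\omega$ we assign $v\omega v'^{-1}\in E*E*F$.
Dividing a product of these elements into maximal directed paths puts it in
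the form $\prod v_i\omega_iv_i'^{-1}$ with $v_i'\neq v_{i+1}$. By the normal
form for free products, it is non-trivial unless $\omega_i=1$ and $v_i=v_i'$
for some $i$. So some non-empty product is trivial if and only if there is a
run. The conjugates of $E$ by powers of the generator of $\Z$ generate their
free product, so $E*E*F$ embeds effectively in $E*\Z$.
\end{proof}

For an oriented knot $J$ disjoint from $K$, we write $NJ$ for the loop which
runs $N$ times around $J$. A disk bounded by $NJ$ is allowed to meet $J$
freely; its holes are its intersections with $K$.

\begin{theorem}\label{link}
Let $K$ be a Whitehead double of the square knot. There is no algorithm which
decides, given a diagram of an oriented link $J\cup K$, whether $NJ$ bounds a
singular disk with only positive holes for some $N\geq1$. This remains true
if $J$ is required to be unknotted.
\end{theorem}
\begin{proof}
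Let $H$ be the group of the square knot. It contains $E$ \cite{NW}, and $E$
contains the right-angled Artin group of every finite forest \cite{KK}, in
particular $E*\Z$. So the identity problem for $H$ is undecidable.

The group $G$ of $K$ is the amalgam of $H$ and the Whitehead link group along
the companion torus. The winding number is zero, so $e(H)=0$. The Whitehead
link is hyperbolic, so the torus subgroup is malnormal in its group. Hence no
non-trivial element fixes a path of three edges in the Bass--Serre tree, and
the action on the tree is acylindrical \cite[Lemma 5.2]{MO}. It is
non-elementary, because the torus subgroup has infinite index in both
factors. As $G$ is torsion-free, Corollary \ref{cor} applies with $Z=1$ and
$\Lambda=G$.

From a word $t$ in the Wirtinger generators we can draw a knot $J$ which
represents it. Changing crossings of $J$ with itself, we can make $J$
unknotted. Now apply Lemma \ref{disks}.
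\end{proof}

In particular, the least number of negative holes among disks bounded by
positive multiples of $J$ is a link invariant which cannot be computed.

\section{Braids and planar open books}

In this section $H$ will be a product $F_2\times F_2$ of two free groups. Its
identity problem is undecidable by a theorem of Bell and Potapov \cite{BP}.
We find such subgroups using the fact that Dehn twists about two curves with
intersection number at least $2$ generate a free group of rank two
\cite[Section 3.5]{FM}.

The group $G/Z$ will have finite index in the mapping class group of a sphere
with at least six punctures. Its action on the curve graph is cobounded and
non-elementary, the graph is hyperbolic \cite{MM}, and the action is
acylindrical \cite{Bow}. An element of a finite normal subgroup commutes with
a power of every Dehn twist, so it fixes every curve and is trivial. Thus
hypothesis (i) holds as soon as $H$ fixes a curve.

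A braid is \emph{quasipositive} if it is a product of conjugates of
$\sigma_1$. These are the braids traced out by the values of an algebraic
function without poles along a simple closed curve in the plane \cite{Ru}.

\begin{theorem}\label{braid}
Fix $n\geq8$. There is no algorithm which decides whether a given
$\beta\in B_n$ has a quasipositive power $\beta^N$ with $N\geq1$. The least
such $N$, when it exists, is not bounded by any computable function of the
length of $\beta$.
\end{theorem}
\begin{proof}
Let $\C$ be the class of $\sigma_1$, let $e$ be the exponent sum, and let $Z$
be generated by the full twist $\Delta^2$. We must choose $\Lambda$ so that
no full twist can pass across the cut in Proposition \ref{cut}. For this we
use the signature.

Let $\I$ be the kernel of the unreduced Burau representation at $-1$. The
full twist on three strands acts on the reduced summand as $-1$, so $\I$
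contains the braids $(\sigma_i\sigma_{i+1})^6$. Put
\[
\I_0=[B_n,\I],\qquad\Lambda=\langle\sigma_1,\sigma_5\rangle\,\I_0.
\]
Let $\sign(\beta)$ be the signature of the closure of $\beta$, normalized to
be negative on $\sigma_1^3$, and put $\psi=e+\sign$. Multiplying by an
element of $\C$ attaches one band to the closure, and changes the signature
by at most $1$. So $\beta\geq\beta'$ implies $\psi(\beta)\geq\psi(\beta')$.

Gambaudo and Ghys \cite[Theorem A]{GG} prove that
$\sign(\beta)+\sign(\beta')-\sign(\beta\beta')$ is the Meyer cocycle of the
Burau matrices of $\beta$ and $\beta'$ at $-1$. This cocycle vanishes if one
matrix is the identity, so
\[
\psi(\beta\beta')=\psi(\beta)+\psi(\beta')\qquad\text{whenever }\beta'\in\I.
\]
As $\psi$ is invariant under conjugation, it vanishes on $\I_0$ and is
constant on each coset of $\I_0$. The signatures of the $(2,i)$ torus links
give $|\psi(\sigma_1^i\sigma_5^j)|\leq2$. Therefore $|\psi|\leq2$ on
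$\Lambda$.

Let $\omega=(\sigma_1\sigma_2)^6$. The $(3,6)$ torus link has a Seifert
matrix of size $10$, so $\psi(\omega)\geq12-10=2$. Also $\Delta^4\geq\omega$.
If (iv) failed, there would be a $\beta\in\Lambda$ with $\beta\geq\Delta^2$,
and then
\[
2\geq\psi(\beta^4)\geq\psi(\omega^2)=2\psi(\omega)\geq4.
\]
This proves (iv).

Let $\tau=(\sigma_2\sigma_3)^6$ and $\sigma_1'=\tau\sigma_1\tau\inv$. Then
$\sigma_1\inv\sigma_1'$ is a non-central element of $\I_0$, which gives (ii).
Both $\sigma_1$ and $\sigma_1'$ lie in $P\cap\Lambda$. Their squares are Dehn
twists about curves with intersection number $8$, so they generate a free
group of rank two. Let $H_1$ be a subgroup of rank two in its commutator
subgroup. Define $H_2$ in the same way on strands $5,\dots,8$. Then
$H=H_1\times H_2$ satisfies (iii), and fixes the curve around the first four
punctures. The result follows from Corollary \ref{cor}.
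\end{proof}

Let $\Sigma$ be a compact planar surface, and $\phi$ a mapping class fixing
its boundary. The open book $(\Sigma,\phi^N)$ is the $N$--fold cyclic cover
of $(\Sigma,\phi)$ branched along the binding. The contact structure which it
supports is Stein fillable if and only if $\phi^N$ is a product of
right-handed Dehn twists. The `if' direction is in \cite{LP,AO}, and the
`only if' direction is Wendl's theorem \cite{We}.

\begin{theorem}\label{stein}
Fix a planar surface $\Sigma$ with $n\geq6$ boundary components. There is no
algorithm which decides, given $\phi$, whether some $\phi^N$ with $N\geq1$ is
a product of right-handed Dehn twists. Equivalently, it is undecidable
whether some $(\Sigma,\phi^N)$ supports a Stein fillable contact structure.
\end{theorem}
\begin{proof}
Let $G$ be the mapping class group, and $\C$ the set of right-handed twists
about non-contractible curves. There is one conjugacy class for each
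partition of the boundary components into two non-empty sets. Let $Z$ be
generated by the boundary twists $\delta_1,\dots,\delta_n$.

Capping off all boundary components except the $i$th and $j$th gives a
homomorphism $e_{ij}\colon G\to\Z$. Its value on an element of $\C$ is $1$ if
the curve separates $i$ from $j$, and $0$ otherwise. We take
$e=\sum_{i<j}e_{ij}$.

Divide the boundary components into the blocks $\{1,2\}$, $\{3,4\}$ and
$\{5,\dots,n\}$. For each $i$ choose $j\neq i$ in the same block and any
$k\neq i,j$, and put
\[
\chi_i=\tfrac12(e_{ij}+e_{ik}-e_{jk}).
\]
On an element of $\C$ this is $1$ if the curve separates $i$ from both $j$
and $k$, and $0$ otherwise. So $\chi_i\geq0$ on $P$, and $\chi_i(\delta_l)$
is $1$ for $l=i$ and $0$ for $l\neq i$. The normal subgroup
$\Lambda=\bigcap_i\ker\chi_i$ therefore satisfies (iv). It contains the twist
about every curve which divides no block, so it satisfies (ii).

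Cut $\Sigma$ along a curve separating $\{1,2,3\}$ from the other components.
On one side choose two non-isotopic curves enclosing exactly $\{1,2\}$, and
on the other side two non-isotopic curves enclosing exactly $\{5,\dots,n\}$.
The curves in each pair have intersection number at least $2$, so the four
twists generate $F_2\times F_2$. They lie in $P\cap\Lambda$. Let $H$ be a
product of subgroups of rank two in the commutator subgroups of the two
factors. Then (i) and (iii) hold, and Corollary \ref{cor} applies.
\end{proof}

\section{Multiples of the knot itself}

In Theorem \ref{link} a very high multiple of $J$ may be the first to bound a
disk with only positive holes. For the longitude of a hyperbolic knot there
is some rigidity: if disks of both signs exist for multiples, then they exist
for the knot itself. The proof passes to a cover, as in the proof of Dehn's
lemma.

\begin{theorem}\label{rigid}
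Let $K$ be a hyperbolic knot with group $G$. Suppose that
$\mu^k=x_1\cdots x_k$, where the $x_i$ are conjugates of $\mu$ and are not
all equal to $\mu$. Then $\mu,x_1,\dots,x_k$ generate $G$, and for every
$\gamma\in G$ we have $\gamma\mu^N\in P$ for all large $N$.
\end{theorem}
\begin{proof}
Let $G_0=\langle\mu,x_1,\dots,x_k\rangle$, and let $Y$ be the corresponding
cover of the knot exterior. Each generator is freely homotopic to a lifted
meridian on $\partial Y$. Choose one lifted meridian $m_j$ on each boundary
component which occurs, with $m_0$ corresponding to $\mu$. Attaching a
2--handle along each $m_j$ gives a simply connected manifold $\hat Y$.

In $H_1(Y)$ our equation reads $n_0m_0=\sum_{j\geq1}n_jm_j$, where $n_j\geq1$
for $j\geq1$. So there is a compact embedded oriented surface in $Y$ whose
boundary consists of $n_0$ copies of $-m_0$ and $n_j$ copies of each other
$m_j$. Cap it off in the handles to get a closed surface $F\subset\hat Y$.
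Since $\hat Y$ is simply connected, there is a locally constant integer
function on $\hat Y\setminus F$ which increases by one on crossing $F$
positively. Let $F_i$ be the part of $F$ between the values $i$ and $i+1$.

The function is monotone along the cocore of each handle, so $F_i$ meets each
handle in at most one disk. The linking numbers with $K$ of the boundary
curves of $F_i\cap Y$ add up to zero. Hence if $F_i$ meets the $j$th handle,
where $j\geq1$, then it meets the $0$th handle and no other, and $m_j$ is
homologous to $m_0$. Every $j\geq1$ occurs for some $i$, so
$H_1(Y)\cong\Z$.

It follows that an irreducible compact core of $Y$ \cite{Scott} is bounded by
a single torus. The group $G_0$ is not cyclic, since otherwise every $x_i$
would equal $\mu$. So this torus is incompressible, and the only end of
$\mathbb H^3/G_0$ is a cusp. Thus $G_0$ has finite index and $\partial Y$ is
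connected. This means that $G=G_0\langle\mu,\lambda\rangle$. So $G_0$
contains all conjugates of $\mu$, and $G_0=G$.

Finally $1\leq x_i\leq\mu^k$, so $x_i^{\pm1}\geq\mu^{-k}$. A word $\gamma$ of
length $j$ in the generators therefore satisfies $\gamma\geq\mu^{-jk}$.
\end{proof}

\begin{cor}
Let $K$ be hyperbolic. Suppose that some positive multiple of $K$ bounds a
singular disk with only positive holes, and that some positive multiple
bounds one with only negative holes. Then $n_K(k)=|k|$ for all large $|k|$,
and $\nu(K)=0$.
\end{cor}
\begin{proof}
We have $\lambda^i\mu^j\in P$ and $\lambda^{-i'}\mu^{j'}\in P$ for some
$i,i'>0$. The product $(\lambda^i\mu^j)^{i'}(\lambda^{-i'}\mu^{j'})^i$ is a
positive factorization of a power of $\mu$. Its factors are not all equal to
$\mu$, because $\lambda^i$ is not a power of $\mu$. By Theorem \ref{rigid},
$\lambda^{\pm1}\mu^N\in P$ for all large $N$. So $K$ bounds a disk with
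exactly $N$ holes, all positive, and another with exactly $N$ holes, all
negative.
\end{proof}

\noindent\textbf{Questions}\quad (1) Is $\nu(K)$ computable? Is it decidable
whether $\mu^k$ has a non-trivial positive factorization for some $k$?

(2) Does Theorem \ref{link} hold for some hyperbolic knot $K$? Does it hold
if the disk is also required to meet $J$ only positively?

(3) What is the least $n$ for which the conclusion of Theorem \ref{braid}
holds?

\end{document}
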